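\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bv}{\mathbf{v}}
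\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Transverse instability of small-amplitude pure tones\\ of the compressible Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that small time-periodic plane sound waves in an ideal gas with non-constant entropy, the pure tones of Temple and Young, are unstable in dimensions two and three. At amplitude $\eps$ the growth rate has exact order $\eps^{2/3}$, and we compute its leading coefficient. For smooth entropy profiles the instability is also nonlinear, and it destroys small standing waves long before a shock can form.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the stability of shock-free periodic sound waves. We show that they are unstable once a second space dimension is available. The resonance responsible for this also acts on ordinary solutions of the Cauchy problem, and it limits the validity of linear acoustics in an inhomogeneous gas.

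\subsection{Pure tones of the Euler system}

Consider an ideal gas with adiabatic exponent $\gamma=1+\kappa>1$. Write its pressure and density as $p=n^\gamma/\gamma$ and $\rho=n\,r$, so that $r$ is a decreasing function of the entropy, and set $q=(n^\kappa-1)/\kappa$. With $D_t=\p_t+\bu\cdot\nabla$, smooth flows solve
\begin{equation}\label{euler}
D_tq+(1+\kappa q)\Div\bu=0,\qquad r\,D_t\bu+\nabla q=0,\qquad D_tr=0 .
\end{equation}

Let $(\bar q,\bar u\,\be_1,\bar r)(t,x)$ be a plane flow between two fixed walls. We label particles by $z=\int_0^x\bar n\,\dd x\in[0,\ell]$. Then $\bar r=r_0(z)$ does not depend on time, $r_0\,\dd z$ is the usual mass element, and
\begin{equation}\label{plane}
\p_tj=\p_z\bar u,\qquad r_0\,j\,\p_t\bar u+\p_z\bar q=0,\qquad \bar u|_{z=0,\ell}=0,\qquad\text{where } j:=\p_zx=(1+\kappa\bar q)^{-1/\kappa}.
\end{equation}
We call $r_0$ the entropy profile and set $\theta:=1/r_0$. Until Section~\ref{s:jumps}, $r_0$ is positive and Lipschitz on $[0,\ell]$. The modes of \eqref{plane}, linearized at rest, are given by
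\begin{equation}\label{SL}
-(\theta\varphi')'=\Omega_0^2\,\varphi,\qquad \varphi'(0)=\varphi'(\ell)=0 .
\end{equation}
We fix any such mode, with $\Omega_0>0$ and $\varphi$ real, and put $a:=\theta\varphi'$.

\begin{defn}\label{d:tone}
A solution of \eqref{plane} on a time interval starting at $0$ is an \emph{$(\eps,\sigma)$-tone} of frequency $\Omega$ if $0<\eps\le\sigma^3$, $|\Omega-\Omega_0|\le\sigma$ and, for $k=0,1,2$, the function $\p_t^k(\bar q,\bar u)$ is continuous and
\begin{equation}\label{tone}
\Big|\p_t^k\Big((\bar q,\bar u)-\eps\,\big(\varphi\cos\Omega t,\,-\Omega^{-1}a\sin\Omega t\big)\Big)\Big|\le\sigma\eps .
\end{equation}
The tone is \emph{pure} if it is periodic in time, with a period $T$ that is a multiple of $2\pi/\Omega$.
\end{defn}

The existence theorem of Temple and Young \cite{TY1,TY2} states that each non-resonant linear mode continues to a family of periodic solutions, equal to $\eps$ times the mode up to $\cO(\eps^2)$. They work in Sobolev spaces in time of any prescribed order larger than $5/2$, and their solutions satisfy the wall condition, possibly on a doubled interval. Whatever $\sigma$ is, the small members of such a family are pure tones in the above sense. Our proofs use only Definition~\ref{d:tone} and nothing from their construction.

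We perturb a tone in a box, by adding a variable $y\in(0,\pi/\eta)$ and imposing the slip condition on all four sides. Reflection across the sides turns such perturbations into spatially periodic flows on $\mathbb{R}^2$, and thus on $\mathbb{R}^3$. Let $\omega(\eta)^2$ be the lowest eigenvalue of
\begin{equation}\label{SLeta}
-(\theta\psi')'+\eta^2\theta\,\psi=\omega^2\psi,\qquad\psi'(0)=\psi'(\ell)=0,\qquad\int_0^\ell\psi^2\,\dd z=1,
\end{equation}
and let $\psi$ be the associated eigenfunction. The function $\omega$ increases from $0$ to $\infty$, so that $\omega(\eta_0)=\Omega_0$ for exactly one $\eta_0>0$. We define
\begin{equation}\label{index}
\begin{aligned}
\fg(\eta)&:=\sup\Big\{\int_0^\ell a\,\theta\psi'X\,\dd r_0\ ;\ X\in H^1_0(0,\ell),\ \int_0^\ell r_0\big(X^2+\eta^{-2}(X')^2\big)\dd z\le1\Big\},\\
\Gamma&:=\frac{\fg(\eta_0)^{2/3}}{2\Omega_0}.
\end{aligned}
\end{equation}
For $\Delta>0$ we denote by $\lambda(\Delta)$ the largest real root of
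\begin{equation}\label{quartic}
\lambda^2(\lambda^2+\Delta^2)=2\,\Gamma^3\Delta .
\end{equation}
When $\Gamma>0$ this root is positive, and its maximal value is $\lambda(\Gamma)=\Gamma$.

\begin{thm}\label{t:lin}
Assume that $r_0$ is Lipschitz and not constant. Then $\Gamma>0$, and the following holds.
\begin{enumerate}
\item For any $\Delta>0$ there exist $\sigma_0,C>0$ with the following property. Consider a pure $(\eps,\sigma)$-tone with $\sigma\le\sigma_0$, and define $\eta$ by
\begin{equation}\label{tuning}
\omega(\eta)=\Omega+\Delta\,\eps^{2/3}.
\end{equation}
Then the monodromy operator in $L^2$ of \eqref{euler}, linearized about the tone in the box of width $\pi/\eta$, has an algebraically simple eigenvalue $e^{\lambda_*T}>1$, with
\[
|\lambda_*-\lambda(\Delta)\,\eps^{2/3}|\le C\sigma\,\eps^{2/3}.
\]
The rest of its spectrum lies in the disc of radius $\exp(\frac34\lambda(\Delta)\eps^{2/3}T)$.
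\item For any $\eta_1>0$ there exist $\sigma_0,C>0$ such that, for all pure $(\eps,\sigma_0)$-tones and all $\eta\ge\eta_1$, the spectral radius of the monodromy operator is at most $\exp(C\eps^{2/3}T)$.
\end{enumerate}
\end{thm}

No genericity or non-resonance condition is required, and every mode is covered, including the fundamental one. Temple and Young also allow the entropy to jump. Theorem~\ref{t:jumps} extends the instability to those profiles.

For the nonlinear statements we choose $\eta$ by \eqref{tuning} with $\Delta=\Gamma$, and we perturb only the pressure:
\begin{equation}\label{data}
(q,\bu,r)|_{t=0}=(\bar q+\delta\,\psi(z)\cos\eta y,\ \bar u\,\be_1,\ \bar r)|_{t=0},\qquad\qquad t_\delta:=\frac{2}{\Gamma\,\eps^{2/3}}\,\log\frac\eps\delta .
\end{equation}

\begin{thm}\label{t:orb}
Assume that $r_0$ is of class $C^2$ and not constant. There exist $\sigma_1,c>0$ such that, for any pure $(\eps,\sigma_1)$-tone and any $0<\delta\le c\,\eps$, no $C^1$ solution of \eqref{euler} with data \eqref{data} satisfies
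\begin{equation}\label{orbit}
\inf_{t'}\big\|(q,\bu,r)(t)-(\bar q,\bar u\,\be_1,\bar r)(t')\big\|_{C^1}\le c\,\eps\qquad\text{for all }t\in[0,t_\delta].
\end{equation}
\end{thm}

If the reflected tone is smooth, the solution with data \eqref{data} stays smooth as long as it remains in a small $C^1$ neighborhood of the orbit \cite{Majda}. The theorem then says that perturbations that are arbitrarily small in every Sobolev norm leave the orbit before any shock appears.

Periodicity in time is not the cause of the instability, as our last statement shows. It concerns solutions whose existence is classical. We call $(q,\bu)$ a \emph{plane state} if it does not depend on $y$ and $u_2=0$.

\begin{thm}\label{t:cauchy}
Assume that $r_0$ is not constant and that its even $2\ell$-periodic extension is smooth. There exists $c>0$ such that the following holds for $0<\eps\le c$ and $\eps\exp(-c\,\eps^{-1/3})\le\delta\le c\,\eps$. Take $(\bar q,\bar u)|_{t=0}=(\eps\varphi,0)$ and $\Omega=\Omega_0$. Then the solution of \eqref{euler} with data \eqref{data} is smooth on $[0,t_\delta]$, and at some time in this interval the $L^2$ distance from $(q,\bu)$ to the set of plane states is at least $c\,\eps$.
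\end{thm}

Linear acoustics predicts that this distance remains $\cO(\delta)$ forever. Taking for $\delta$ any power $\eps^k$, $k>1$, we see that it can fail at leading order in a time $\cO(\eps^{-2/3}|\log\eps|)$. For plane data it is valid for times $o(\eps^{-1})$.

Our results concern small amplitudes and multi-dimensional perturbations. They do not decide stability under plane perturbations, or in a given box that is too narrow for \eqref{tuning} to hold.

\subsection{Sound waves in inhomogeneous gases}

When the entropy is constant, spatially periodic plane waves form shocks and decay \cite{GL}. The first evidence that reflections by a variable entropy may prevent this came from weakly nonlinear geometrical optics, in work of Majda, Rosales and Schonbek \cite{MRS} and of Pego \cite{Pego}. Long-lived shock-free oscillations were then observed numerically by Shefter and Rosales \cite{SR}, and more recently by Ketcheson and Russo \cite{KR}.

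Temple and Young raise the question of the stability of pure tones in the introduction of \cite{TY2}. They leave it open, and read the one-dimensional simulations as an indication of stability. Bercik and Zingg \cite{BZ} suggest these waves as a test case for numerical Floquet analysis. We are not aware of any earlier theorem on their stability or instability.

In several dimensions sound exerts a mean force on density gradients. This force is well documented in acoustofluidics \cite{KAB,KPTP,MC}. It also appears in the averaged equations for the low Mach number limit of Bresch, Desjardins, Grenier and Lin \cite{BDGL} and of M\'etivier and Schochet \cite{MS2}. Those equations describe the time scale $\eps^{-1}$, and crossings of acoustic eigenvalues are a known obstacle to their justification. Our instability takes place close to such a crossing, on a shorter time scale. From \cite{MS1} we borrow the weighted Helmholtz decomposition that isolates the slow part of the velocity and, for Theorem~\ref{t:cauchy}, a uniform existence theorem.

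Tuning a wavenumber to a collision of eigenvalues and reading the instability off a reduced matrix is a classical method for Hamiltonian waves \cite{MacKay}. Rigorous versions, with an explicit index, are due to Hur and Yang \cite{HY} for Stokes waves and to Noble, Rodrigues and Sun \cite{NRS} for the Euler--Poisson system. These waves are steady in a moving frame, and the colliding eigenvalues are isolated and have finite multiplicity. For a tone the colliding Floquet multiplier has infinite multiplicity and is in general not isolated. We therefore use an invariant cone, in the manner of Chetaev, in place of a spectral projector.

\subsection{Instability mechanism}

At rest the linearized system has two kinds of solutions. Acoustic modes oscillate. Divergence-free velocities are steady, and they displace the entropy profile linearly in time, which produces infinitely many Jordan blocks at frequency zero. Floquet exponents about a tone are defined modulo $i\Omega$, so the acoustic pair $\pm i\omega(\eta)$ collides with all these blocks when $\omega(\eta)=\Omega$.

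Near the collision there is a feedback loop. A corrugation $K$ of the entropy scatters the tone into the mode $\psi\cos\eta y$, whose complex amplitude we call $A$. The two sound waves together exert a mean force on the entropy gradient. This force drives an incompressible flow $J$, which changes the corrugation. After rescaling, and in the time $\tau=\eps^{2/3}t$, the loop reads
\begin{equation}\label{loop}
A'=-i\Delta A+\frac{i}{2\Omega_0}K,\qquad K'=J,\qquad J'=4\Omega_0\Gamma^3\,\Re A .
\end{equation}
Its characteristic equation is \eqref{quartic}. The same quartic, with the same exponent $2/3$, is known in plasma physics from the oscillating two-stream instability \cite{Silin,Nishikawa}.

Two points have to be proved. The first is that the mean force is never a gradient, that is, $\Gamma>0$. The second is that the other modes grow more slowly. The standard energy estimate, even with an optimal weight on the entropy, only bounds their growth rate by $\cO(\eps^{1/2})$. We show that, up to time derivatives, the entropy feeds the acoustic energy only through two scalar quantities. Once these are set aside the remaining couplings are triangular, and suitable weights make them small. No small divisor occurs.

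\medskip

Section~\ref{s:modes} proves that $\Gamma>0$. Section~\ref{s:prelim} sets up the perturbation equations and proves the upper bound in Theorem~\ref{t:lin}, whose proof is completed in Section~\ref{s:spec}. The nonlinear theorems are proved in Section~\ref{s:nl}, and entropy jumps are treated in Section~\ref{s:jumps}. An elementary computation is deferred to Appendix~\ref{s:app}.

\section{Acoustic modes and the instability index}\label{s:modes}

Throughout we set
\[
\mu:=\eps^{1/3}\le\sigma ,
\]
and $\sigma$ is assumed to be small. Constants may depend on $\gamma$, $r_0$, $\varphi$ and $\Delta$, but not on $\eps$, $\sigma$, time, the tone or the perturbation. We write $\simeq$ for a two-sided bound with such constants.

\subsection{Positivity of $\Gamma$}

Let $\omega_0(\eta)^2<\omega_1(\eta)^2<\cdots$ be the eigenvalues of \eqref{SLeta}, so that $\omega=\omega_0$. They are simple, so they and their eigenfunctions $\psi_i$ are analytic in $\eta$, and
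\[
\p_\eta(\omega_i^2)=2\eta\int_0^\ell\theta\,\psi_i^2\,\dd z .
\]
Thus each $\omega_i$ increases to infinity, with positive derivative on $(0,\infty)$, and $\omega_0(0)=0$. Moreover $\fg$ is locally Lipschitz on $(0,\infty)$. When $\eta$ is given by \eqref{tuning} we therefore have
\begin{equation}\label{close}
|\eta-\eta_0|+|\omega(\eta)-\Omega_0|+|\fg(\eta)^2-8\Omega_0^3\Gamma^3|\le C\sigma .
\end{equation}

\begin{lem}\label{l:index}
Let $r_0$ be piecewise Lipschitz, let $\eta>0$, and let $\psi$ be any eigenfunction of \eqref{SLeta}. If $a\,\theta\psi'\,r_0'=0$ almost everywhere, then $r_0'=0$ almost everywhere.
\end{lem}

\begin{proof}
Set $w=\theta\psi'$ and $\Sigma=\{r_0'\ne0\}$. By uniqueness for the differential equation, $\varphi$ and $a$ have no common zero. As $a'=-\Omega_0^2\varphi$, the function $a$ has finitely many zeros. Hence $w=0$ almost everywhere on $\Sigma$.

The derivative of a Lipschitz function vanishes almost everywhere on each of its level sets. Applied to $w$, this gives $0=w'=(\eta^2\theta-\omega^2)\psi$ almost everywhere on $\Sigma$. Since $\psi$ has finitely many zeros, $\theta=\omega^2/\eta^2$ almost everywhere on $\Sigma$. The same fact, applied to $\theta$, gives $\theta'=0$ almost everywhere on $\Sigma$. So $\Sigma$ is a null set.
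\end{proof}

By \eqref{index}, $\fg(\eta)$ vanishes only if the measure $a\,\theta\psi'\,\dd r_0$ does. Therefore $\Gamma>0$ whenever $r_0$ is Lipschitz and not constant.

\subsection{Operators on the box}\label{s:box}

Let $D=(0,\ell)\times(0,\pi/\eta)$, and from now on let $\nabla=(\p_z,\p_y)$. We denote by $\la\cdot,\cdot\ra$ and $\|\cdot\|$ the scalar product and norm of $L^2(D)$ for the measure $(2\eta/\pi)\,\dd z\,\dd y$. In terms that involve $r_0'$ or the perturbation of the entropy, we write the same scalar product as $(\cdot,\cdot)$. The distinction will matter only in Section~\ref{s:jumps}.

Let $L=-\nabla\cdot(\theta\nabla)$ with Neumann conditions. We extend $L^{-1}$ by zero on constants and set
\[
\cT:=\theta\,\p_zL^{-1}.
\]
The eigenfunctions of $L$ are products of a function of $z$ with $\cos m\eta y$, and its eigenvalues are the $\omega_i(m\eta)^2$, $i,m\ge0$. In particular $L^{-1}$, $\nabla L^{-1}$ and $\cT$ are bounded on $L^2$, uniformly for $\eta\ge\eta_1$. With $\omega=\omega(\eta)$ and $\Psi:=\psi\cos\eta y$, we have
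\begin{equation}\label{Tmodes}
\|\Psi\|=1,\qquad \cT\Psi=\omega^{-2}\theta\,\p_z\Psi,\qquad\cT\varphi=\Omega_0^{-2}a,\qquad\cT1=0 .
\end{equation}

Let $\perp$ denote the orthogonal projection onto the complement of $\{1,\varphi,\Psi\}$. The eigenvalue $\Omega_0^2$ is simple for $m=0$, and both $\omega_1(\eta_0)$ and $\omega_0(2\eta_0)$ exceed $\Omega_0$. By \eqref{close}, under \eqref{tuning} the spectrum of $L$ on the range of $\perp$ stays at a fixed distance from $\Omega^2$, so that
\begin{equation}\label{gap}
\|(1-\Omega^2L^{-1})^{-1}\chi^\perp\|\le C\|\chi\| .
\end{equation}

Let $\cV$ be the space of divergence-free $L^2$ fields tangent to $\p D$. Expand $\bxi\in\cV$ as
\[
\bxi=\sum_{m\ge0}\big(X_m(z)\cos m\eta y,\ \tilde X_m(z)\sin m\eta y\big).
\]
The constraints are $X_m\in H^1_0$ and $X_m'+m\eta\tilde X_m=0$. In particular $X_0=0$, that is,
\begin{equation}\label{meanzero}
(\beta,\xi_1)=0\qquad\text{for all }\bxi\in\cV\text{ and all }\beta=\beta(z).
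\end{equation}
Define $\bG\in\cV$ by
\begin{equation}\label{defG}
\la r_0\bG,\bxi\ra=-(r_0'\,a\,\theta\,\p_z\Psi,\ \xi_1)\qquad\text{for all }\bxi\in\cV .
\end{equation}
Only the harmonic $m=1$ contributes to the right-hand side. Comparison with \eqref{index} thus gives $\la r_0\bG,\bG\ra=\fg(\eta)^2$.

\section{Preliminaries on perturbations}\label{s:prelim}

\subsection{Perturbation equations}

We write a solution of \eqref{euler} in the coordinates $(t,z,y)$ attached to the tone. With $\bU=\bu-\bar u\,\be_1$ and $\bar c=1+\kappa\bar q$, we set
\[
P=\frac{q-\bar q}{\bar c},\qquad\bF=(j^{-1}U_1,U_2),\qquad R=r-r_0,\qquad\Lambda=r\diag(j^2,1),\qquad b=j\,\p_t\bar u .
\]
As checked in Appendix~\ref{s:app}, $W=(P,\bF,R)$ solves
\begin{equation}\label{pert}
\p_tP+\nabla\cdot\bF=f,\qquad\p_t(\Lambda\bF)+\nabla(\bar cP)+bR\,\be_1=\bg,\qquad\p_tR+r_0'F_1=h,
\end{equation}
where $\bF$ is tangent to $\p D$ and
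\begin{equation}\label{fgh}
\begin{gathered}
f=-\bar c^{-1}\bF\cdot\nabla(\bar cP)-\kappa P\,(j^{-1}\p_zU_1+\p_yU_2),\\
\bg=-\diag(j,1)\,(\bF\cdot\nabla)(r\bU),\qquad h=-\bF\cdot\nabla R .
\end{gathered}
\end{equation}
The linearized system is obtained by dropping $f,\bg,h$ and replacing $r$ with $r_0$ in $\Lambda$. It is symmetric hyperbolic in $(\bar cP,\bF,R)$. After reflection it is posed on a torus, with Lipschitz principal coefficients and bounded lower-order ones. It is thus well posed in $L^2$, and its $L^2$ solutions satisfy the energy identity.

We treat the linear and nonlinear problems together. We call $W$ \emph{admissible} on a time interval if it is an $L^2$ solution of the linearized system, or if it comes from a $C^1$ solution of \eqref{euler} such that
\begin{equation}\label{small}
\|(q-\bar q,\bU)\|_{C^1}\le\sigma\eps,\qquad\|R\|_{C^1}\le\sigma\mu
\end{equation}
on this interval. In both cases $\Lambda\simeq1$ and
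\begin{equation}\label{errors}
\begin{aligned}
\|f\|+\|\bg\|&\le C\sigma\mu^3(\|P\|+\|\bF\|),&\qquad\|h\|&\le C\sigma\mu\|\bF\|,\\
\|(\Lambda-r_0)\bF\|&\le C\mu^3(\|\bF\|+\sigma\|R\|),&\|\p_t\Lambda\|_{L^\infty}&\le C\mu^3 .
\end{aligned}
\end{equation}
The last bound uses $\p_tr=-\bF\cdot\nabla r$. By \eqref{plane} and \eqref{tone}, the functions $\bar c-1$, $\p_t\bar c$, $\bar u$ and $\p_z\bar u$ are $\cO(\mu^3)$, and
\begin{equation}\label{bexp}
b=-\mu^3a\cos\Omega t+\cO(\sigma\mu^3),\qquad\p_tb=\mu^3\,\Omega\,a\sin\Omega t+\cO(\sigma\mu^3).
\end{equation}

\subsection{Fast and slow variables}

We decompose $\bF=\bv+\theta\nabla\Phi$, with $\bv\in\cV$ and $\Phi$ of mean zero. This decomposition is orthogonal for the weight $r_0$. We remove from $R$ the part that is due to the acoustic displacement, by setting
\[
S:=R+r_0'\,\cT P .
\]
The energy, and the norm adapted to the instability, are
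\[
E:=\tfrac12\la\bar cP,P\ra+\tfrac12\la\Lambda\bF,\bF\ra,\qquad\cN:=\|P\|+\|\bF\|+\mu^{-1}\|\bv\|+\mu\|S\| .
\]
Thus $\|\bv\|\le\mu\cN$ and $\|R\|+\|S\|\le C\mu^{-1}\cN$. In identities between functions, remainders are measured in $L^2$.

\begin{lem}\label{l:slow}
Let $\eta\ge\eta_1$ and let $W$ be admissible. There are $\hat\Phi$ of mean zero, $\hat\bv\in\cV$ and $\hat E\in\mathbb{R}$, determined by $t$ and $W(t)$, such that
\begin{equation}\label{hats}
\|\hat\Phi-\Phi\|\le C\sigma\mu^2\cN,\qquad\|\hat\bv-\bv\|\le C\mu^2\cN,\qquad|\hat E-E|\le C\mu^2\cN^2
\end{equation}
and, for all $\chi\in L^2$ of mean zero and all $\bxi\in\cV$,
\begin{align}
\p_tP&=L\Phi+f,\label{eP}\\
\p_t\la\hat\Phi,\chi\ra&=-\la P,\chi\ra+\mu^3\cos\Omega t\ (aS,\cT\chi)+\cO(\sigma\mu^2\cN\|\chi\|),\label{ePhi}\\
\p_tS&=-r_0'\,v_1+\cO(\sigma\mu\cN),\label{eS}\\
\p_t\la r_0\hat\bv,\bxi\ra&=-\mu^3\cos\Omega t\ (r_0'\,a\,\cT P,\xi_1)+\cO(\sigma\mu^3\cN\|\bxi\|),\label{ev}\\
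\p_t\hat E&=\mu^3\,\Omega\sin\Omega t\ (aS,\cT P)+\cO(\sigma\mu^2\cN^2).\label{eE}
\end{align}
\end{lem}

\begin{proof}
Equation \eqref{eP} is the first equation of \eqref{pert}. It gives
\begin{equation}\label{F1}
F_1=v_1+\p_t\cT P-\cT f .
\end{equation}
Hence $\p_tS=-r_0'v_1+h+r_0'\cT f$, which is \eqref{eS}. In particular $\p_tS=\cO(\mu\cN)$.

Define $\hat\Phi$ by $\la\hat\Phi,\chi\ra=\la\Lambda\bF,\theta\nabla L^{-1}\chi\ra$. The same formula with $r_0$ in place of $\Lambda$ defines $\Phi$. By \eqref{errors} we have $(\Lambda-r_0)\bF=\cO(\sigma\mu^2\cN)$, and the first bound in \eqref{hats} follows. Testing the second equation of \eqref{pert} with $\theta\nabla L^{-1}\chi$ gives
\[
\p_t\la\hat\Phi,\chi\ra=-\la\bar cP,\chi\ra-(bR,\cT\chi)+\la\bg,\theta\nabla L^{-1}\chi\ra .
\]
Since $R=S+\cO(\cN)$, this and \eqref{bexp} yield \eqref{ePhi}.

Define $\hat\bv\in\cV$ by $\la r_0\hat\bv,\bxi\ra=\la\Lambda\bF,\bxi\ra+(j\bar uS,\xi_1)$. The second bound in \eqref{hats} follows as before. We have $\p_t(j\bar u)=b+\bar u\,\p_z\bar u$, so the term $(bS,\xi_1)$ cancels when we differentiate:
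\[
\p_t\la r_0\hat\bv,\bxi\ra=(b\,r_0'\cT P,\xi_1)+(\bar u\,\p_z\bar u\,S+j\bar u\,\p_tS,\ \xi_1)+\la\bg,\bxi\ra .
\]
The second term is $\cO(\mu^4\cN\|\bxi\|)$, and \eqref{ev} follows.

Finally, the energy identity reads
\[
\p_tE=-(bR,F_1)+\tfrac12\la\p_t\bar c\,P,P\ra-\tfrac12\la\p_t\Lambda\,\bF,\bF\ra+\la\bar cP,f\ra+\la\bF,\bg\ra .
\]
We insert \eqref{F1} and $R=S-r_0'\cT P$. Since $(bR,v_1-\cT f)=\cO(\mu^3\cN^2)$, we get
\[
\p_tE=-(bS,\p_t\cT P)+(b\,r_0'\cT P,\p_t\cT P)+\cO(\mu^3\cN^2).
\]
Therefore
\begin{equation}\label{Ehat}
\hat E:=E+(bS,\cT P)-\tfrac12(b\,r_0'\cT P,\cT P)
\end{equation}
satisfies $\p_t\hat E=(\p_tb\,S,\cT P)+\cO(\mu^3\cN^2)$. With \eqref{bexp} this is \eqref{eE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lin}(2)]
By Lemma~\ref{l:slow}, the quantity $\hat E+\mu^{-2}\la r_0\hat\bv,\hat\bv\ra+\mu^2\|S\|^2$ is comparable to $\cN^2$, and its derivative is $\cO(\mu^2\cN^2)$. Thus $\cN(t)\le Ce^{C\mu^2t}\cN(0)$. For fixed $\eps$ the norm $\cN$ is equivalent to the $L^2$ norm, and the bound on the spectral radius follows.
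\end{proof}

\section{Spectral instability}\label{s:spec}

From now on $\Delta>0$ is fixed, $\lambda=\lambda(\Delta)$, $\eta$ is given by \eqref{tuning}, and $\fg=\fg(\eta)$.

\subsection{Finite-dimensional reduction}

The variables of \eqref{loop}, together with one more that accounts for the plane mode $\varphi$, are
\begin{align*}
A&:=e^{i\Omega t}\big(\la P,\Psi\ra+i\omega\la\hat\Phi,\Psi\ra\big),&K&:=\mu\,(aS,\theta\,\p_z\Psi),\\
J&:=\mu^{-1}\la r_0\hat\bv,\bG\ra,&K_0&:=\mu\,(aS,a).
\end{align*}
All four are $\cO(\cN)$.

\begin{prop}\label{p:red}
Let $W$ be admissible. There are quantities
\[
Z=(\Re A,\Im A,K,J,K_0)+\cO(\mu^2\cN)\in\mathbb{R}^5,\qquad\tilde E=E+\cO(\mu^2\cN^2),
\]
determined by $t$ and $W(t)$, such that
\begin{equation}\label{red}
\mu^{-2}\p_tZ=\mathbb{D}Z+\cO(\sigma\cN),\qquad\mu^{-2}|\p_t\tilde E|\le C|Z|\,\|P\|+C\sigma\cN^2,
\end{equation}
where
\[
\mathbb{D}=\begin{pmatrix}0&\Delta&0&0&0\\-\Delta&0&(2\Omega_0)^{-1}&0&0\\0&0&0&1&0\\4\Omega_0\Gamma^3&0&0&0&0\\0&0&0&0&0\end{pmatrix}.
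\]
\end{prop}

\begin{proof}
We first show that the non-resonant part of $P$ averages out. By \eqref{hats}, \eqref{eP} and \eqref{ePhi},
\[
\p_tL^{-1}P^\perp=\hat\Phi^\perp+\cO(\mu^2\cN),\qquad\p_t\hat\Phi^\perp=-P^\perp+\cO(\mu^2\cN).
\]
In view of \eqref{gap}, the function
\[
Y:=-e^{i\Omega t}(1-\Omega^2L^{-1})^{-1}\big(\hat\Phi-i\Omega L^{-1}P\big)^\perp
\]
therefore satisfies
\begin{equation}\label{Y}
Y=\cO(\cN),\qquad\p_tY=e^{i\Omega t}P^\perp+\cO(\mu^2\cN).
\end{equation}

Next we differentiate the four variables. From \eqref{eP}, \eqref{ePhi} with $\chi=\Psi$, \eqref{Tmodes} and $\omega-\Omega=\Delta\mu^2$, we get
\[
\mu^{-2}\p_tA=-i\Delta A+\frac{i}{2\omega}(1+e^{2i\Omega t})K+\cO(\sigma\cN).
\]
From \eqref{eS}, \eqref{defG} and \eqref{meanzero}, we get
\[
\mu^{-2}\p_tK=J+\cO(\sigma\cN),\qquad\mu^{-2}\p_tK_0=\cO(\sigma\cN).
\]
For $J$ we take $\bxi=\bG$ in \eqref{ev}. With $P_0=\la P,\varphi\ra/\|\varphi\|^2$, \eqref{Tmodes} gives
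\begin{equation}\label{TP}
\cT P=\omega^{-2}\la P,\Psi\ra\,\theta\,\p_z\Psi+\Omega_0^{-2}P_0\,a+\cT P^\perp .
\end{equation}
The middle term does not contribute, by \eqref{meanzero}. For the first one we use $\la P,\Psi\ra=\Re(e^{-i\Omega t}A)$ and $-(r_0'a\theta\p_z\Psi,G_1)=\fg^2$. This gives
\[
\mu^{-2}\p_tJ=\frac{\fg^2}{2\omega^2}\Re\big((1+e^{-2i\Omega t})A\big)-\cos\Omega t\ (r_0'\,a\,\cT P^\perp,G_1)+\cO(\sigma\cN).
\]

We now remove the oscillating terms by setting
\begin{align*}
\tilde A&:=A-\frac{\mu^2}{4\omega\Omega}\,e^{2i\Omega t}K,\\
\tilde J&:=J+\frac{\mu^2\fg^2}{4\omega^2\Omega}\Im(e^{-2i\Omega t}A)+\mu^2\,(r_0'\,a\,\cT\Re Y,G_1).
\end{align*}
Since $\p_tA$ and $\p_tK$ are $\cO(\mu^2\cN)$, it follows from \eqref{Y} and \eqref{close} that $Z:=(\Re\tilde A,\Im\tilde A,K,\tilde J,K_0)$ satisfies the first part of \eqref{red}.

Lastly, let $\tilde E:=\hat E-\mu^3\Omega\,(aS,\cT\Im Y)$. By \eqref{eE}, \eqref{TP}, \eqref{Y} and $\p_tS=\cO(\mu\cN)$,
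\[
\mu^{-2}\p_t\tilde E=\Omega\sin\Omega t\,\big(\omega^{-2}K\la P,\Psi\ra+\Omega_0^{-2}K_0P_0\big)+\cO(\sigma\cN^2).
\]
This gives the second part of \eqref{red}.
\end{proof}

\subsection{An invariant cone}

The characteristic polynomial of $\mathbb{D}$ is $X\big(X^2(X^2+\Delta^2)-2\Gamma^3\Delta\big)$. Since $\Gamma>0$, it has five simple roots: $\lambda$, $-\lambda$, $0$ and an imaginary pair. The left and right eigenvectors for $\lambda$ both have a nonzero first component, because the eigenvalue equations express all other components as multiples of the first. We choose real coordinates $Z=(Z_+,Z_c)\in\mathbb{R}\times\mathbb{R}^4$ in which $\mathbb{D}=\diag(\lambda,\mathbb{D}_c)$ with $Z_c\cdot\mathbb{D}_cZ_c\le0$, and in which $(1,0,0,0,0)$ has $Z_+=1$. In this subsection primes denote derivatives in $\tau=\mu^2t$. Then \eqref{red} gives
\begin{equation}\label{Zpm}
Z_+'=\lambda Z_++\cO(\sigma\cN),\qquad(|Z_c|^2)'\le C\sigma\cN^2 .
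\end{equation}

The data \eqref{data} correspond to $W(0)=\delta W_*$, where $W_*:=(\Psi/\bar c|_{t=0},0,0)$. For these data, at $t=0$,
\begin{equation}\label{init}
\cN=\delta\,(1+\cO(\mu)),\qquad Z_+=\delta\,(1+\cO(\mu)).
\end{equation}

\begin{prop}\label{p:cone}
There are a constant $B$ and a functional $\cH\simeq\cN^2$ such that the following holds for $\sigma$ small and $W$ admissible.
\begin{enumerate}
\item The cone $\{\cH<BZ_+^2\}$ contains $\delta W_*$ at time $0$, and it is forward invariant.
\item Inside the cone, $|Z_+|\simeq\cN$ and $Z_+'=(\lambda+\cO(\sigma))Z_+$.
\item Outside the cone, $\cH'\le\frac32\lambda\cH$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $e_0=\|P\|+\|\bF\|$, $e_1=\mu^{-1}\|\bv\|$ and $e_2=\mu\|S\|$. For $\nu\in(0,1)$ let
\[
\cE:=\tilde E+\nu^2\mu^{-2}\la r_0\hat\bv,\hat\bv\ra+\nu^4\mu^2\|S\|^2 .
\]
If $\sigma$ is small in terms of $\nu$, then $\cE\simeq e_0^2+\nu^2e_1^2+\nu^4e_2^2$, with constants independent of $\nu$. By \eqref{red}, \eqref{ev} and \eqref{eS},
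\[
\cE'\le C\big(|Z|e_0+\nu^2e_0e_1+\nu^4e_1e_2+\sigma\cN^2\big)\le C(\nu+\sigma\nu^{-4})\,\cE+C\nu^{-1}|Z|^2 .
\]
We fix $\nu$ so that $C\nu\le\lambda/4$, and let constants depend on $\nu$ from here on. For $\sigma$ small,
\[
\cE'\le\tfrac\lambda2\,\cE+C_1(Z_+^2+|Z_c|^2).
\]
Set $\cH:=\cE+2C_1\lambda^{-1}|Z_c|^2$. Then $\cH\simeq\cN^2$ and, by \eqref{Zpm},
\[
\cH'\le(\tfrac\lambda2+C\sigma)\cH+C_1Z_+^2\le\lambda\cH+C_1Z_+^2 .
\]

By \eqref{init} we can fix $B\ge4C_1/\lambda$, independent of $\sigma$, so that the cone contains $\delta W_*$. Where $\cH\ge\frac12BZ_+^2$ we have $\cH'\le\frac32\lambda\cH$, which gives (3). Where $\cH\le2BZ_+^2$ we have $\cN\simeq|Z_+|$, and \eqref{Zpm} gives (2). Where both inequalities hold and $W\ne0$, the ratio $\cH/Z_+^2$ has logarithmic derivative at most $-\frac12\lambda+C\sigma<0$. A solution that starts in the cone therefore cannot reach its boundary.
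\end{proof}

\subsection{Proof of Theorem~\ref{t:lin}(1)}

Consider the linearized system about a pure tone, and let $\cM$ be its monodromy operator. The functionals $Z$ and $\cH$ are now respectively linear and quadratic in $W$, continuous on $L^2$, and $T$-periodic in $t$.

Let $X_s$ be the set of data whose solution never enters the cone. It is closed and invariant under $\cM$. By Proposition~\ref{p:cone}, solutions with data in $X_s$ satisfy
\begin{equation}\label{slowgrowth}
\cN(t)\le Ce^{\frac34\lambda\mu^2t}\cN(0),
\end{equation}
whereas all other solutions eventually grow at a rate at least $(\lambda-C\sigma)\mu^2$. Hence $X_s$ is exactly the set of data for which $e^{-\frac34\lambda\mu^2t}\cN(t)$ is bounded. It is thus a linear subspace, and by \eqref{slowgrowth} the spectral radius of $\cM$ on $X_s$ is at most $e^{\frac34\lambda\mu^2T}$.

We claim that $L^2=X_s\oplus\mathbb{R}W_*$. Given $W$ and $k\ge1$, choose $s_k\in\mathbb{R}$ so that the solution with data $W-s_kW_*$ has $Z_+=0$ at time $kT$. This is possible because $Z_+$ never vanishes along the solution with data $W_*$. By invariance of the cone, the solution with data $W-s_kW_*$ is outside the cone on all of $[0,kT]$. Since $W-sW_*$ lies in the cone for large $|s|$, the sequence $(s_k)$ is bounded. The cone being open, any limit point $s$ satisfies $W-sW_*\in X_s$. This proves the claim.

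Write $\cM W_*=\varrho\,W_*+W_s$ with $W_s\in X_s$. The solution with data $W_*$ grows faster than \eqref{slowgrowth} at an exponential rate, so $|\varrho|>e^{\frac34\lambda\mu^2T}$. Then
\[
W_+:=W_*+(\varrho-\cM|_{X_s})^{-1}W_s
\]
satisfies $\cM W_+=\varrho W_+$, and $L^2=X_s\oplus\mathbb{R}W_+$ is an invariant splitting. Since $W_+\notin X_s$, its solution enters the cone. There $Z_+$ keeps its sign and has logarithmic derivative $(\lambda+\cO(\sigma))\mu^2$ in $t$. We conclude that $\varrho=\exp\big((\lambda+\cO(\sigma))\mu^2T\big)$. \qed

\section{Nonlinear instability}\label{s:nl}

We now take $\Delta=\Gamma$, so that $\lambda=\Gamma$. Both nonlinear theorems rest on the following lemma.

\begin{lem}\label{l:escape}
There are $\sigma,c_*>0$ such that, for any $\vartheta\in(0,1)$, the following holds when $\delta/\eps$ is small in terms of $\vartheta$. Consider on $[0,t_\delta]$ an $(\eps,\sigma)$-tone and a $C^1$ solution with data \eqref{data}. Assume that \eqref{small} holds at every time at which $\cN\le\vartheta\eps$. Then at some time $t_*\le t_\delta$ the $L^2$ distance from $(q,\bu)$ to the plane states is at least $c_*\vartheta\eps$.
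\end{lem}

\begin{proof}
Until $\cN$ first reaches $\vartheta\eps$, the perturbation is admissible. By Proposition~\ref{p:cone} and \eqref{init} it lies in the cone, with $Z_+>0$ and $\p_tZ_+\ge\frac34\Gamma\mu^2Z_+$ if $\sigma$ is small. Thus
\[
\cN(t)\ge C^{-1}\delta\,e^{\frac34\Gamma\mu^2t}.
\]
At $t=t_\delta$ the right-hand side equals $C^{-1}\eps\,(\eps/\delta)^{1/2}>\eps$. So $\cN$ reaches $\vartheta\eps$ at a first time $t_*<t_\delta$.

On $[0,t_*]$, \eqref{Zpm} gives $\p_t|Z_c|^2\le C\sigma\,\p_t(Z_+^2)$. Hence $|Z_c|\le C(\delta+\sqrt\sigma\,\cN)$ at time $t_*$. The unstable eigenvector of $\mathbb{D}$ has a nonzero first component. So, for $\sigma$ and $\delta/(\vartheta\eps)$ small, we obtain $|A(t_*)|\ge C^{-1}\vartheta\eps$. On the other hand, by \eqref{hats},
\[
|A|\le|\la P,\Psi\ra|+\omega^{-1}|\la\bF,\nabla\Psi\ra|+C\mu^2\cN .
\]
The two scalar products do not change when a plane state is subtracted from $(q,\bu)$. They are therefore bounded by a constant times the distance to the plane states, and the lemma follows.
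\end{proof}

In the rest of this section $\sigma$ is the number given by Lemma~\ref{l:escape}.

\subsection{Proof of Theorem~\ref{t:orb}}

Let $c\le\sigma_1\le\sigma$, and suppose that \eqref{orbit} holds. We check the assumption of Lemma~\ref{l:escape} with $\vartheta=\sigma_1$. Take a time $t$ at which $\cN\le\sigma_1\eps$, and let $t'$ achieve the infimum in \eqref{orbit}. Viewed as a function of $x$, the difference
\[
d:=(\bar q,\bar u)(t')-(\bar q,\bar u)(t)
\]
is then $\cO(\sigma_1\eps)$ in $L^2$.

The label maps $x\mapsto z$ at times $t$ and $t'$ differ by $\cO(\eps)$ in $C^1$, and $r_0$, $\varphi$ and $a$ are of class $C^2$. Hence $\|\bar r(t')-\bar r(t)\|_{C^1}\le C\eps$. Moreover, by \eqref{plane}, the remainder in \eqref{tone} has a $z$-derivative of size $\cO(\sigma_1\eps)$. So $d$ lies within $\cO(\sigma_1\eps)$, in $C^1$, of the plane spanned by $(\varphi,0)$ and $(0,a)$. On this plane all norms are equivalent, and thus $\|d\|_{C^1}\le C\sigma_1\eps$.

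Together with \eqref{orbit}, these bounds give \eqref{small} at time $t$, once $\sigma_1$ is fixed small enough. By Lemma~\ref{l:escape}, at some time $t_*\le t_\delta$ the solution is at $L^2$ distance at least $c_*\sigma_1\eps$ from all plane states. For $c$ small enough this contradicts \eqref{orbit}. \qed

\subsection{Proof of Theorem~\ref{t:cauchy}}

We use the uniform existence theorem of M\'etivier and Schochet \cite{MS1}. In our variables, on a two-dimensional torus, it reads as follows. For each $M$ there are $c_0,C_0>0$ such that, for $\eps$ small, data with $\|(q,\bu)\|_{H^4}\le M\eps$ and $\|\log r\|_{H^4}\le M$ generate a solution of \eqref{euler} on $[0,c_0/\eps]$, and
\begin{equation}\label{MS}
\|(q,\bu)(t)\|_{H^4}\le C_0\,\eps,\qquad\|\log r(t)\|_{H^4}\le C_0 .
\end{equation}
The periods enter the proof only through the constants of Sobolev and elliptic inequalities. So $c_0$ and $C_0$ are uniform when the periods vary in a compact subset of $(0,\infty)$.

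The plane data and the perturbed data both extend by reflection to smooth periodic data, to which this result applies. By uniqueness the two solutions keep their symmetries, and thus satisfy the slip condition.

In the variable $z$, the plane solution satisfies
\[
\p_t\bar q+\p_z\bar u=\cO(\eps^2),\qquad r_0\,\p_t\bar u+\p_z\bar q=\cO(\eps^2).
\]
By the energy estimate it differs from the linear mode by $\cO(\eps^2t)$ in $L^2$. Interpolation with \eqref{MS} bounds this difference by $C\eps(\eps t)^{1/4}$ in $H^3(0,\ell)\subset C^2$. Using \eqref{plane} to express time derivatives, we find that the plane solution is an $(\eps,\sigma)$-tone on $[0,c_1/\eps]$, for some $c_1\in(0,c_0]$ and all small $\eps$. The lower bound on $\delta$ ensures that $t_\delta\le c_1/\eps$ if $c$ is small.

At a time when $\cN\le\vartheta\eps$, we have $\|(q-\bar q,\bU)\|\le C\vartheta\eps$ and $\|R\|\le C\vartheta\mu^2$. The inequality $\|\cdot\|_{C^1}\le C\|\cdot\|_{L^2}^{1/2}\|\cdot\|_{H^4}^{1/2}$ and \eqref{MS} then give
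\[
\|(q-\bar q,\bU)\|_{C^1}\le C\vartheta^{1/2}\eps,\qquad\|R\|_{C^1}\le C\vartheta^{1/2}\mu .
\]
This is \eqref{small} once $\vartheta$ is fixed with $C\vartheta^{1/2}\le\sigma$. Lemma~\ref{l:escape} concludes the proof. \qed

\section{Entropy jumps}\label{s:jumps}

Let now $r_0$ be piecewise Lipschitz, bounded away from zero, with finitely many jumps. The functions $\bar q$, $\bar u$, $b$, $a$ and $\theta\psi'$ are still continuous, but the contact surfaces move under perturbation. We therefore write the linearized system for a displacement $\bX$, with
\[
(P,\bF,R)=(-\nabla\cdot\bX,\ \p_t\bX,\ -X_1\,\p_zr_0).
\]
It becomes
\begin{equation}\label{disp}
\p_t(\Lambda\,\p_t\bX)-\nabla(\bar c\,\nabla\cdot\bX)-b\,X_1\,(\p_zr_0)\,\be_1=0,\qquad\Lambda=r_0\diag(j^2,1),
\end{equation}
where $\p_zr_0$ is a measure. We consider displacements $\bX=(X(z)\cos\eta y,\tilde X(z)\sin\eta y)$ with $X\in H^1_0$ and $\tilde X\in L^2$, and velocities $\p_t\bX$ in $L^2$.

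At a jump $X_1$ is continuous. Since $\p_z\bar q=-r_0b$, the singular part of \eqref{disp} says that $\bar cP+X_1\p_z\bar q$ is continuous too. These are the linearized kinematic and dynamic conditions on a contact surface. The quadratic form $\la\bar c\,\nabla\cdot\bX,\nabla\cdot\bX\ra-\int bX^2\,\dd r_0$ is bounded on the space of displacements, of class $C^1$ in time, and coercive modulo $L^2$. So \eqref{disp} is well posed and its solutions satisfy the energy equality \cite[Chapter~XVIII]{DL}.

We extend the profile and the tone by reflection to $(0,4\ell)$. In this section $(\omega,\psi)$ denotes the \emph{second} eigenpair of \eqref{SLeta} on $(0,4\ell)$, and $\eta_0$, $\fg$ and $\Gamma$ are defined with this pair and this interval. The extension of $\varphi$ has at least four zeros, so $\omega(0)<\Omega_0$ and $\eta_0>0$ is well defined.

\begin{thm}\label{t:jumps}
Let $r_0$ be piecewise Lipschitz. If it is piecewise constant, assume that $2\Omega_0$ is not an eigenfrequency of \eqref{SL} on $(0,\ell)$. Then $\Gamma>0$, and the first part of Theorem~\ref{t:lin} holds for the monodromy operator of \eqref{disp} on $(0,4\ell)$.
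\end{thm}

The non-resonance condition of \cite{TY1,TY2} forbids all rational relations between $\Omega_0$ and the other eigenfrequencies, so it implies our assumption on $2\Omega_0$.

\begin{proof}
We first prove that $\Gamma>0$. If $r_0$ is not piecewise constant, this follows from Lemma~\ref{l:index}. Suppose that it is piecewise constant. If $a$ vanished at all jumps, then on each layer $(z_i,z_{i+1})$ the mode $\varphi$ would be a multiple of $\cos k_i(z-z_i)$, with $k_i(z_{i+1}-z_i)\in\pi\mathbb{N}$. The function equal to $\cos2k_i(z-z_i)$ on each layer would then be a mode of frequency $2\Omega_0$, which is excluded.

So there is a jump $z_*\in(0,\ell)$ with $a(z_*)\ne0$, and $z_*+2\ell$ is another such jump. If $\Gamma=0$, then $\theta\psi'$ vanishes at both points. Continue $\psi$ to $\mathbb{R}$ as a solution of the differential equation, whose coefficients are $2\ell$-periodic. By uniqueness $\psi(\cdot+2\ell)$ is a nonzero multiple of $\psi$, so the zero set of $\psi$ is $2\ell$-periodic. This is impossible, since a second eigenfunction has exactly one zero in $[0,4\ell]$. Hence $\Gamma>0$.

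We now run Sections~\ref{s:prelim} and~\ref{s:spec} on the single harmonic $m=1$. There are then no plane modes, $K_0=0$, and \eqref{gap} follows from the simplicity of $\omega^2$. We let $(\cdot,\cdot)$ be the scalar product obtained by replacing $\dd z$ with $\dd z+|\dd r_0|$, and $r_0'$ the bounded density of $\dd r_0$ for this measure. With $R=-r_0'X_1$, the weak form of \eqref{disp} is that of \eqref{pert}. For $\bxi\in\cV$ and $\chi\in L^2$ in this harmonic,
\[
\p_z\xi_1=-\p_y\xi_2,\qquad\p_z\cT\chi=-\chi+\eta^2\theta L^{-1}\chi .
\]
The embedding $H^1(0,4\ell)\subset C^0$ therefore gives
\[
(\xi_1,\xi_1)\le C\|\bxi\|^2,\qquad(\cT\chi,\cT\chi)\le C\|\chi\|^2 .
\]

Write $\bX=\bX^v+\theta\nabla L^{-1}P$ with $\bX^v\in\cV$. Then $\p_t\bX^v=\bv$ and $S=-r_0'X_1^v$. We replace $\|S\|$ with $\|\bX^v\|$ in the definitions of $\cN$ and $\cE$. For fixed $\eps$ this makes $\cN$ an equivalent norm on the phase space. In the norm associated with $(\cdot,\cdot)$ we still have $S=\cO(\mu^{-1}\cN)$ and $\p_tS=\cO(\mu\cN)$. With these bounds the proofs of \eqref{hats}--\eqref{ev} are unchanged.

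Only \eqref{eE} needs another argument, because $F_1$ has no trace at the jumps. The energy equality for \eqref{disp} is
\[
\p_t\big(E-\tfrac12(b\,r_0'X_1,X_1)\big)=\tfrac12\la\p_t\bar c\,P,P\ra-\tfrac12\la\p_t\Lambda\,\bF,\bF\ra-\tfrac12(\p_tb\,r_0'X_1,X_1).
\]
We add to it the identity
\[
\p_t\,\tfrac12(b\,r_0'X^v_1,X^v_1)=\tfrac12(\p_tb\,r_0'X_1^v,X_1^v)-(bS,v_1),
\]
and we use $X_1=X_1^v+\cT P$. With $\hat E$ as in \eqref{Ehat}, this gives $\p_t\hat E=(\p_tb\,S,\cT P)+\cO(\mu^3\cN^2)$, and \eqref{eE} follows.

Finally we take for $W_*$ the data $\bX=\theta\nabla L^{-1}\Psi$ and $\p_t\bX=0$, which satisfy \eqref{init}. Section~\ref{s:spec} then applies without change.
\end{proof}

\appendix

\section{Derivation of the perturbation equations}\label{s:app}

In the coordinates $(t,z,y)$ we have $\p_x=j^{-1}\p_z$ and $D_t=\p_t+\bF\cdot\nabla$. The third equation of \eqref{pert} is then $D_tr=0$.

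Let $Q=q-\bar q=\bar cP$, and let
\[
d=j^{-1}\p_zU_1+\p_yU_2=\nabla\cdot\bF+F_1\,\p_zj/j
\]
be the physical divergence of $\bU$. Subtracting the equation for $\bar q$ from the equation for $q$ gives
\[
\p_tQ+\kappa\,Q\,\p_z\bar u/j+F_1\p_z\bar q+\bar c\,d=-\bF\cdot\nabla Q-\kappa\,Q\,d .
\]
From $\bar c=1+\kappa\bar q=j^{-\kappa}$ we get $\bar c\,\p_zj/j=-\p_z\bar q$ and $\p_t\bar c=-\kappa\,\bar c\,\p_z\bar u/j$. The left-hand side is therefore $\bar c\,(\p_tP+\nabla\cdot\bF)$, which proves the first equation of \eqref{pert}.

Since $D_tr=0$, the momentum equation reads $r\,(D_t\bar u)\,\be_1+D_t(r\bU)+(j^{-1}\p_zq,\p_yq)=0$. We multiply its first component by $j$ and subtract \eqref{plane}. Using $jF_1\p_z\bar u=U_1\p_tj$, we find
\[
bR+rU_1\,\p_tj+j\,\p_t(rU_1)+\p_zQ=-j\,\bF\cdot\nabla(rU_1).
\]
The second component is $\p_t(rU_2)+\p_yQ=-\bF\cdot\nabla(rU_2)$. As $\Lambda\bF=(jrU_1,rU_2)$, these two identities form the second equation of \eqref{pert}, with $\bg$ as in \eqref{fgh}.

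\begin{thebibliography}{BDGL02}

\bibitem[BZ26]{BZ} A.~Bercik and D.~W. Zingg. On the practical impact of local linear instabilities in entropy-stable schemes. arXiv:2605.02081, 2026.

\bibitem[BDGL02]{BDGL} D.~Bresch, B.~Desjardins, E.~Grenier and C.-K. Lin. Low Mach number limit of viscous polytropic flows: formal asymptotics in the periodic case. \emph{Stud. Appl. Math.}, 109:125--149, 2002.

\bibitem[DL92]{DL} R.~Dautray and J.-L. Lions. \emph{Mathematical Analysis and Numerical Methods for Science and Technology. Vol.~5: Evolution Problems~I}. Springer, 1992.

\bibitem[GL70]{GL} J.~Glimm and P.~D. Lax. \emph{Decay of Solutions of Systems of Nonlinear Hyperbolic Conservation Laws}. Mem. Amer. Math. Soc. 101, 1970.

\bibitem[HY23]{HY} V.~M. Hur and Z.~Yang. Unstable Stokes waves. \emph{Arch. Ration. Mech. Anal.}, 247, 2023.

\bibitem[KAB16]{KAB} J.~T. Karlsen, P.~Augustsson and H.~Bruus. Acoustic force density acting on inhomogeneous fluids in acoustic fields. \emph{Phys. Rev. Lett.}, 117:114504, 2016.

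\bibitem[KR24]{KR} D.~I. Ketcheson and G.~Russo. Solitary wave formation in the compressible Euler equations. arXiv:2412.11086, 2024.

\bibitem[KPTP18]{KPTP} J.~P. Koulakis, S.~Pree, A.~L.~F. Thornton and S.~Putterman. Trapping of plasma enabled by pycnoclinic acoustic force. \emph{Phys. Rev. E}, 98:043103, 2018.

\bibitem[MS86]{MacKay} R.~S. MacKay and P.~G. Saffman. Stability of water waves. \emph{Proc. Roy. Soc. London Ser. A}, 406:115--125, 1986.

\bibitem[Maj84]{Majda} A.~Majda. \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}. Springer, 1984.

\bibitem[MRS88]{MRS} A.~Majda, R.~Rosales and M.~Schonbek. A canonical system of integrodifferential equations arising in resonant nonlinear acoustics. \emph{Stud. Appl. Math.}, 79:205--262, 1988.

\bibitem[MS01]{MS1} G.~M\'etivier and S.~Schochet. The incompressible limit of the non-isentropic Euler equations. \emph{Arch. Ration. Mech. Anal.}, 158:61--90, 2001.

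\bibitem[MS03]{MS2} G.~M\'etivier and S.~Schochet. Averaging theorems for conservative systems and the weakly compressible Euler equations. \emph{J. Differential Equations}, 187:106--183, 2003.

\bibitem[MC19]{MC} G.~Michel and G.~P. Chini. Strong wave--mean-flow coupling in baroclinic acoustic streaming. \emph{J. Fluid Mech.}, 858:536--564, 2019.

\bibitem[Nis68]{Nishikawa} K.~Nishikawa. Parametric excitation of coupled waves. I. General formulation. \emph{J. Phys. Soc. Japan}, 24:916--922, 1968.

\bibitem[NRS22]{NRS} P.~Noble, L.~M. Rodrigues and C.~Sun. Spectral instability of small-amplitude periodic waves of the electronic Euler--Poisson system. arXiv:2210.10118, 2022.

\bibitem[Peg88]{Pego} R.~L. Pego. Some explicit resonating waves in weakly nonlinear gas dynamics. \emph{Stud. Appl. Math.}, 79:263--270, 1988.

\bibitem[SR99]{SR} M.~Shefter and R.~R. Rosales. Quasiperiodic solutions in weakly nonlinear gas dynamics. Part~I. Numerical results in the inviscid case. \emph{Stud. Appl. Math.}, 103:279--337, 1999.

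\bibitem[Sil65]{Silin} V.~P. Silin. Parametric resonance in a plasma. \emph{Soviet Phys. JETP}, 21:1127--1134, 1965.

\bibitem[TY23]{TY1} B.~Temple and R.~Young. The nonlinear theory of sound. arXiv:2305.15623, 2023.

\bibitem[TY24]{TY2} B.~Temple and R.~Young. Time-periodic solutions of the compressible Euler equations and the nonlinear theory of sound. arXiv:2406.00200, 2024.

\end{thebibliography}

\end{document}
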